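# Basic commutators as relators: an embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melikhov and Mikhailov asked whether every group defined by finitely many basic commutators is residually nilpotent. We show that every finitely presented group embeds in such a group on two generators. Hence these groups need not be residually solvable or residually finite, and their word problem can be unsolvable.

We also consider Sims' question whether the basic commutators of weight $n$ define a nilpotent group. It remains open, but two closely related assertions are disproved. A group defined by basic commutators can have a lower central series of finite length and still map onto $SL_7(\mathbb Z)$. For each $n\ge4$, deleting one suitable relator from Sims' presentation on three letters leaves a group which is not residually nilpotent.

## 1. Introduction

A *Hall basis* on a finite set $X$ is a totally ordered set of formal commutators in the letters of $X$, called *basic*, with the following properties. The letters are basic. Commutators of smaller weight precede those of larger weight. Finally, $[u,v]$ is basic if and only if $u,v$ are basic, $u>v$, and either $u$ is a letter or $u=[u',u'']$ with $u''\le v$. We call $u''$ the *right factor* of $u$. The order within each weight can be chosen arbitrarily, and our results hold for every choice.

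By the Basis Theorem [Hall], [MKS], the basic commutators of weight $n$ form a basis of the abelian group $\gamma_nF/\gamma_{n+1}F$. Here $F$ is the free group on $X$ and $\gamma_n$ denotes the $n$th term of the lower central series. A group is said to be *defined by basic commutators* if it has a presentation $\langle X\mid R\rangle$ where $R$ is a finite subset of a Hall basis.

Sims [Si] asked whether $\gamma_nF$ is the normal closure of the basic commutators of weight $n$. This is known for $n\le5$, and on two letters for $n\le7$; see [Si], [JGS1], [JGS2], [Ja]. The group defined by these commutators satisfies $\gamma_n=\gamma_{n+1}$, so the answer is affirmative precisely when this group is residually nilpotent. Melikhov and Mikhailov posed the more general problem [MM; Problem 3.15]: *is every group defined by basic commutators residually nilpotent?*

This is so for relators of weight $2$, that is, for right-angled Artin groups. Baumslag and Mikhailov [BM] proved residual torsion-free nilpotence for the Hydra groups $\langle a,t\mid[a,t,\dots,t]\rangle$ and several related families. They also showed that $\langle a,t\mid [a,t,t],[a,t,a,a,a]\rangle$ is not residually *torsion-free* nilpotent. The case of one relator is treated in the recent preprint [P].

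It turns out that no restriction on finitely presented subgroups follows from the relators being basic.

**Theorem 1.1.** *For every finitely presented group $H$ and every Hall basis on $\{a,b\}$ there is a finite set $R$ of basic commutators such that $H$ embeds in $\langle a,b\mid R\rangle$.*

**Corollary 1.2.** *Some two-generator group defined by basic commutators contains all finitely presented groups. It is neither residually solvable nor residually finite, and it has unsolvable word problem. In particular, Problem 3.15 of [MM] has a negative answer.*

*Proof.* Apply 1.1 to Higman's finitely presented group containing all finitely presented groups [Hi]. Residual solvability, residual finiteness and solvability of the word problem pass to finitely generated subgroups, and each of them fails for some finitely presented group. ∎

The presentation in Sims' question has two special features: the lower central series of the group stabilizes, and all the relators have the same weight. Neither feature alone implies residual nilpotence.

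**Theorem 1.3.** *a) Every Hall basis on seven letters contains a finite subset defining a group $G$ which satisfies $\gamma_{34}G=\gamma_{35}G$ and maps onto $SL_7(\mathbb Z)$.*

*b) Let $n\ge4$. The group defined by all basic commutators of weight $n$ in $a<b<c$, except for $[b,a,b,\dots,b]$, is not residually nilpotent.*

*Remark.* We do not settle Sims' question itself, where both features are present at once.

Theorem 1.1 is proved in §2 and Theorem 1.3 in §3. The two sections are independent, apart from notation.

## 2. Subgroups of groups defined by basic commutators

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Multiple commutators are left-normed, and $[g,{}_kh]$ stands for $[g,h,\dots,h]$ with $k$ entries $h$. The elementary matrix with $f$ in position $(i,j)$ is denoted by $e_{ij}(f)$. Thus $[e_{ij}(f),e_{jk}(g)]=e_{ik}(fg)$ for distinct $i,j,k$. A formal commutator and its value in a group are denoted by the same symbol.

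**Theorem 2.1.** *Let $H$ be a finitely presented group and let $m\ge1$. Every Hall basis on a set $X$ of seven letters contains a finite set $R$ of commutators of weights $>m$ such that $H$ embeds in $\langle X\mid R\rangle$.*

The idea is to force certain basic commutators $s_1,\dots,s_N$ to be the successive powers of one element. Then the basic commutators $[s_k,t,s_l]$, for a suitable $t$, become words of length three in the $[s_k,t]$. These words suffice to write down any finite presentation, as the next lemma shows.

**Lemma 2.2.** *Every finitely presented group has a presentation*
$$\langle\,\eta_1,\dots,\eta_N\mid \eta_k=1\ \ (k\in Z),\quad \eta_{k+l}=\eta_k\eta_l\ \ ((k,l)\in T)\,\rangle,$$
*where $Z\subset\{1,\dots,N\}$ and $T$ is a set of pairs of positive integers with $k+l\le N$.*

*Proof.* Realize the group as the fundamental group of a finite connected simplicial complex. Label the vertices by $1,2,4,\dots,2^r$ and put $N=2^r$. Assign the number $v-u$ to the edge with vertices $u<v$. Different edges get different numbers.

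Fix a maximal tree. Let $Z$ consist of all $k\le N$ other than the numbers of the edges outside this tree. Let $T$ consist of the pairs $(v-u,w-v)$, where $u<v<w$ span a triangle. After deleting the generators that do not correspond to edges, we obtain the edge-path presentation. ∎

Fix such a presentation of $H$ and put $d=2N$. Name the seven letters $x<p<q<y<y'<z<z'$, and set
$$q_j=[q,{}_{m+j}\,x],\qquad p_i=[p,{}_{m+d+1+i}\,x],\qquad c_{ij}=[p_i,q_j]\qquad(0\le i,j\le d).$$
The set $Y$ of all $p_i$ and $q_j$ consists of basic commutators with right factor $x$. Comparing weights, we have $q_0<\dots<q_d<p_0<\dots<p_d$.

Hence $[u,v]$ is basic whenever $u>v$ lie in $Y$. If moreover $w\in Y$ and $w\ge v$, then one of $[[u,v],w]$ and $[w,[u,v]]$ is basic. The first two families of relators are:

**(R1)** the basic one of $[[u,v],w]$ and $[w,[u,v]]$, for all $u,v,w\in Y$ with $u>v$ and $w\ge v$;

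**(R2)** the $c_{ij}$ with $i+j=d-2$, the $c_{ij}$ with $i+j>d$, and $c_{d,0}$.

Put $s_k=c_{d-2k,\,2k}$ for $k=1,\dots,N$.

**Lemma 2.3.** *In the group $\Gamma_0=\langle x,p,q\mid \mathrm{(R1),(R2)}\rangle$,*

*a) $s_k=s_1^k$ for $k=1,\dots,N$;*

*b) $s_1$ has infinite order.*

*Proof. (a)* Let $u>v>w$ lie in $Y$. By (R1), both $[u,w]$ and $[v,w]$ are central in $\langle u,v,w\rangle$. Therefore
$$[u,v]^w=[\,u[u,w],\,v[v,w]\,]=[u,v].$$
Together with (R1), this shows that $\langle Y\rangle$ is nilpotent of class at most $2$. For $i,j<d$ we have $p_i^x=p_ip_{i+1}$ and $q_j^x=q_jq_{j+1}$, whence
$$c_{ij}^{\,x}=c_{ij}\,c_{i+1,j}\,c_{i,j+1}\,c_{i+1,j+1}.$$

Suppose that $i+j=d-2$. Conjugating the relation $c_{ij}=1$ by $x$ gives $c_{i+1,j}\,c_{i,j+1}\,c_{i+1,j+1}=1$. Conjugate this relation by $x$, divide the result by the relation itself, and omit the factors whose indices sum to more than $d$. We get
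$$c_{i+2,j}\;c_{i+1,j+1}^{2}\;c_{i,j+2}=1 .$$
Since $c_{d,0}=1$, induction on $j$ yields $c_{d-j,j}=(c_{d-1,1})^{(-1)^{j+1}j}$. In particular, $s_k=(c_{d-1,1})^{-2k}=s_1^k$.

*(b)* Let $\Lambda=\mathbb Z[[P,Q]]$ be the commutative power series ring. Let $\Lambda_i$ be the group of homogeneous polynomials of degree $i$, and let $\Lambda_{>d}$ be the ideal of series with no terms of degree $\le d$. Consider the subgroup $U\subset GL_3(\Lambda)$ generated by all upper unitriangular matrices and by
$$x=\operatorname{diag}\big((1+P)^{-1},\,1,\,1+Q\big).$$
Put $p=e_{12}(1)$ and $q=e_{23}(1)$. We have $[e_{12}(f),x]=e_{12}(Pf)$ and $[e_{23}(f),x]=e_{23}(Qf)$. So (R1) holds in $U$, and
$$c_{ij}=e_{13}(MP^iQ^j),\qquad\text{where } M=P^{m+d+1}Q^m .$$

Conjugation by $x$ multiplies the $(1,3)$ entry by $1+S$, where $S=P+Q+PQ$. The additive group
$$W=\Lambda_{d-2}+S\Lambda_{d-2}+S^2\Lambda_{d-2}+\mathbb ZP^d+\Lambda_{>d}$$
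satisfies $SW\subset W$ and $S^3W\subset\Lambda_{>d}$. Hence it is invariant under multiplication by $(1+S)^{\pm1}$. Thus $e_{13}(MW)$ is normal in $U$, and both (R1) and (R2) hold in the quotient.

Suppose that $s_1^k=1$ in this quotient. Then for some $f_0,f_1,f_2\in\Lambda_{d-2}$ and $l\in\mathbb Z$,
$$kP^{d-2}Q^2\equiv f_0+Sf_1+S^2f_2+lP^d\pmod{\Lambda_{>d}}.$$
Comparing the terms of degrees $d-2$, $d-1$ and $d$ in turn, we find that $f_0=0$, $f_1=0$ and
$$P^{d-2}(kQ^2-lP^2)=(P+Q)^2f_2.$$
So $(P+Q)^2$ divides $kQ^2-lP^2$, which forces $k=0$. ∎

The next argument uses an element conjugating one factor of a direct product onto the graph of a homomorphism. This device is borrowed from the mitoses of Baumslag, Dyer and Heller [BDH].

*Proof of 2.1.* All the $s_k$ have the same weight $\ell=2m+2d+3$, and their right factors have weights at most $m+d+1$. Put
$$t=[y',{}_{\ell-2}\,y],\qquad \sigma=[z',{}_{\ell}\,z],\qquad h_k=[s_k,t],\qquad g_k=[h_k,\sigma].$$
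The weights of $t$, $\sigma$ and $h_k$ are $\ell-1$, $\ell+1$ and $2\ell-1$. Consequently, for all values of the indices,
$$q_j<t<s_l<\sigma<h_k .$$
It follows that $h_k$, $g_k$ and $[h_k,s_l]$ are basic, and so are the following commutators:

**(R3)** $[g_k,h_l]$ for all $k,l\le N$;

**(R4)** $g_k$ for $k\in Z$, and $[h_k,s_l,\sigma]$ for $(k,l)\in T$.

Let $R$ consist of (R1)–(R4), and let $G=\langle X\mid R\rangle$. Each relator contains a member of $Y$, so its weight exceeds $m$.

First we map $H$ to $G$. Lemma 2.3(a) and the identity $[uv,t]=[u,t]^v[v,t]$ give $h_{k+l}=h_k^{s_l}h_l$ for $k+l\le N$. In other words,
$$[h_k,s_l]=h_k^{-1}h_{k+l}h_l^{-1}\tag{$*$}$$
in any group where (R1) and (R2) hold.

Now $h_k^\sigma=h_kg_k$, and by (R3) every $g_k$ commutes with every $h_l$. Therefore, for any group word $\omega$,
$$[\,\omega(h_1,\dots,h_N),\,\sigma\,]=\omega(g_1,\dots,g_N)$$
in $G$. By $(*)$, the relations (R4) thus say that $g_k=1$ for $k\in Z$ and $g_{k+l}=g_kg_l$ for $(k,l)\in T$. So $\eta_k\mapsto g_k$ defines a homomorphism $\iota\colon H\to G$.

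To prove that $\iota$ is injective, consider $\Gamma_1=\Gamma_0*F(y,y')$. By Lemma 2.3(b), the elements $s_1$ and $t$ freely generate a free subgroup of $\Gamma_1$. Hence so do the conjugates of $t$ by the powers of $s_1$. It follows that the elements $h_k=(t^{s_1^k})^{-1}t$, $k=1,\dots,N$, freely generate a subgroup $E\subset\Gamma_1$. Define $\varphi\colon E\to H$ by $h_k\mapsto\eta_k$.

Both $e\mapsto(e,1)$ and $e\mapsto(e,\varphi(e))$ embed $E$ in $\Gamma_1\times H$. So we can form the HNN extension
$$\Gamma_2=\langle\,\Gamma_1\times H,\ \tau\mid (e,1)^\tau=(e,\varphi(e))\ \ (e\in E)\,\rangle.$$
Since $\tau\in\Gamma_2$ and $\sigma\in F(z,z')$ have infinite order, we can also form the amalgamated product $\Gamma=\Gamma_2*_{\tau=\sigma}F(z,z')$. It contains $\Gamma_1\times H$.

In $\Gamma$ we have $[e,\sigma]=\varphi(e)$ for all $e\in E$. In particular, $g_k=\eta_k$, which commutes with every $h_l$. Also $[h_k,s_l,\sigma]=\eta_k^{-1}\eta_{k+l}\eta_l^{-1}$ by $(*)$. Thus (R1)–(R4) hold in $\Gamma$, and we obtain a homomorphism $G\to\Gamma$. Its composition with $\iota$ is the inclusion $H\subset\Gamma$. ∎

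### Reduction to two generators

A subgroup $K\subset F$ is *malnormal* if $K\cap K^g=1$ for all $g\in F\setminus K$. We need the following consequence of group-theoretic Dehn filling.

**Theorem 2.4** (Osin [Os; Corollary 1.5]). *Let $K$ be a finitely generated malnormal subgroup of a free group $F$. There is a finite set $\Phi\subset K\setminus\{1\}$ with the following property: if $D$ is a normal subgroup of $K$ disjoint from $\Phi$, then the normal closure of $D$ in $F$ meets $K$ precisely in $D$.*

Let $F$ be free on $a<b$. Put $v_i=[b,a,{}_i\,a,{}_{6-i}\,b]$ for $i=0,\dots,6$. These are basic commutators of weight $8$.

**Lemma 2.5.** *The elements $v_0,\dots,v_6$ freely generate a malnormal subgroup $K$ of $F$.*

*Proof.* The normal closure of $b$ is free on the $b^{a^i}$, $i\in\mathbb Z$. Hence it is also free on $b$ together with the $[b,a]^{a^i}$. Therefore $F'$ is free on the elements $f_{ij}=[b,a]^{a^ib^j}$, $i,j\in\mathbb Z$.

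Expanding the commutators, we see that $v_i=w_if_{i,6-i}$, where $w_i$ is a word in the $f_{kl}$ with $k+l<6$. So the $v_i$ are part of a free basis of $F'$. Free factors are malnormal, so $K\cap K^g=1$ for $g\in F'\setminus K$.

Now let $g\equiv a^kb^l \pmod{F'}$, where $(k,l)\ne(0,0)$. The group $F'/F''$ is the free module on $[b,a]$ over $\mathbb Z[a^{\pm1},b^{\pm1}]$. Embed this ring in $\mathbb Z[[A,B]]$ by $a=1+A$, $b=1+B$. Then $v_i$ corresponds to $A^iB^{6-i}$.

If $f$ is a nonzero form of degree $6$, then $fa^kb^l$ has the nonzero component $f\cdot(kA+lB)$ in degree $7$. Hence the fourteen elements $v_i$, $v_i^g$ are linearly independent in $F'/F''$. The free group that they generate thus has rank $14$, and they form a basis of it. So $K\cap K^g=1$. ∎

*Proof of 1.1.* The $v_i$ have equal weights, and their right factors are letters. Therefore the members of the given Hall basis that are formal commutators in $v_0,\dots,v_6$ form, with the induced order, a Hall basis on these seven symbols.

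Let $\Phi$ be given by 2.4 for the subgroup $K$ of 2.5. Free groups are residually nilpotent [MKS], so $\gamma_mK\cap\Phi=\varnothing$ for some $m$. Let $R$ be given by 2.1 for this $m$, and let $D$ be its normal closure in $K$. Then $H$ embeds in $K/D$. Since $D\subset\gamma_mK$, the group $K/D$ embeds in $\langle a,b\mid R\rangle$ by 2.4. ∎

## 3. Sims' question and the lower central series

For a group $G=\langle X\mid R\rangle$, the graded Lie ring $L(G)=\bigoplus_n\gamma_nG/\gamma_{n+1}G$ is a quotient of the free Lie ring $L(F)$. The basic commutators with a prescribed multiset of letters form a basis of the corresponding multihomogeneous component of $L(F)$ [MKS]. A formal commutator which is trivial in $G$ is also zero in $L(G)$.

### Series of finite length

Let $x_1<\dots<x_7$ be the letters. In this subsection their indices, and all congruences, are taken modulo $7$. A multiset of at most six letters is an *arc* if it consists of cyclically consecutive letters, each taken once. Let $G$ be defined by:

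**(S1)** all basic commutators of weight $\le6$ whose letters do not form an arc;

**(S2)** the basic commutator $\rho=[h,u,v]$, where
$$h=[x_2,x_1,x_3,x_4,x_5,x_6,x_7],\qquad u=[x_7,x_6],\qquad v=[x_2,x_1,x_3].$$

Theorem 1.3(a) is the conjunction of Propositions 3.1 and 3.2 below.

**Proposition 3.1.** *The assignment $x_i\mapsto e_{i,i+1}(1)$ defines an epimorphism $G\to SL_7(\mathbb Z)$.*

*Proof.* A relator from (S1) omits some letter, and after a cyclic renumbering we may assume that it omits $x_7$. By induction on the weight, a commutator in $x_1,\dots,x_6$ is either sent to $1$, or has letters $x_i,\dots,x_{j-1}$, each taken once, and is sent to $e_{ij}(\pm1)$. So (S1) holds.

Next, $h$ is sent to $[e_{17}(-1),e_{71}(1)]$. This matrix differs from the identity only in the block formed by the rows and columns $1$ and $7$, which equals $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$. Also $u$ is sent to $e_{61}(-1)$, and $v$ to $e_{14}(-1)$. Hence the image of $[h,u]$ is
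$$e_{61}(1)^h\,e_{61}(-1)=e_{61}(1)\,e_{67}(1)\,e_{61}(-1)=e_{67}(1).$$
It commutes with $e_{14}(-1)$, so (S2) holds. Finally, every $e_{ij}(1)$ is an iterated commutator in the $e_{k,k+1}(1)$, so the homomorphism is onto. ∎

**Proposition 3.2.** $\gamma_{34}G=\gamma_{35}G$.

We first derive relations of Steinberg type in $L=L(G)$. The argument follows the usual pattern for Steinberg Lie algebras (compare [KL]).

**Lemma 3.3.** *There are elements $E(i,j)\in L_{j-i}$, defined for all integers $i<j$ with $i\not\equiv j$, such that $E(i,i+1)=x_i$, $E(i+7,j+7)=E(i,j)$, and*

*a) $[E(i,k),E(k,j)]=E(i,j)$ if $i<k<j$ are pairwise incongruent;*

*b) $[E(i,j),E(k,l)]=0$ if $j\not\equiv k$ and $l\not\equiv i$.*

*Proof.* We define the elements and prove both relations by a simultaneous induction on the degree.

Consider (b). If both entries have degree $\le3$, their letters together do not form an arc, so the bracket vanishes by (S1). Otherwise we may assume that $j-i\ge4$. There is an $r$ with $i<r<j$ and $r\not\equiv i,j,k,l$. Indeed, one of $i+1,i+2,i+3$ will do if $j-i=4$, and one of $i+1,\dots,i+4$ will do otherwise. By induction, $E(i,j)=[E(i,r),E(r,j)]$, and both of these entries commute with $E(k,l)$.

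For $j-i\ge2$ we define $E(i,j)$ by (a). An admissible $k$ exists, namely $i+1$ or $i+2$. Suppose that $k<k'$ are admissible and incongruent. Then $E(i,k)$ commutes with $E(k',j)$ by (b), so the Jacobi identity gives
$$[E(i,k),[E(k,k'),E(k',j)]]=[[E(i,k),E(k,k')],E(k',j)].$$
Thus $k$ and $k'$ give the same element. If $k\equiv k'$, compare each of them with an admissible integer between them from another residue class. ∎

**Lemma 3.4.** *If $n\not\equiv0$, then $L_n$ is spanned by the $E(i,i+n)$.*

*Proof.* Call a bracket $[E(i,j),E(j,k)]$ with $k\equiv i$ a *loop*, and call the pair of residues $\{i,j\}$ its *type*. By 3.3, a bracket of two $E$'s is, up to sign, zero, an $E$ or a loop. Loops have degrees divisible by $7$. Since $L$ is generated by the letters, it suffices to show that $[D,x_r]$ lies in the span of the $E$'s for every loop $D=[E',E'']$.

Suppose that the type of $D$ is not $\{r,r+1\}$. Then each of $[E',x_r]$ and $[E'',x_r]$ is, up to sign, zero or an $E$. The assertion follows from the Jacobi identity, since the degree of $[D,x_r]$ is not divisible by $7$.

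Suppose that the type $\{i,j\}$ of $D$ equals $\{r,r+1\}$. One of $E',E''$ has degree $\ge4$. Split it by 3.3(a) at some $l\not\equiv i,j$. The Jacobi identity then expresses $D$ through two loops, of types $\{i,l\}$ and $\{j,l\}$. The previous case applies to both. ∎

*Proof of 3.2.* In $L$ we have
$$h=-[E(8,14),E(14,15)],\qquad u=-E(6,8),\qquad v=-E(15,18).$$
Since $E(6,8)$ commutes with $E(14,15)$, we obtain $[h,u]=-E(6,15)$ and $\rho=E(6,18)$. So $E(6,18)=0$ by (S2).

Let $j=i+34$. By periodicity we may assume that $-8\le i\le-2$, so that $j\ge26$. Choose $k\in\{-1,\dots,5\}$ with $k\not\equiv6,18,i,j$. Then choose $l\in\{19,\dots,25\}$ with $l\not\equiv k,18,i,j$. By 3.3(a), the elements
$$E(k,18),\qquad E(k,l),\qquad E(i,l),\qquad E(i,j)$$
vanish one after another. Hence $L_{34}=0$ by 3.4. ∎

### Relators of one weight

Now let $F$ be free on $a<b<c$, and let $G$ be the group of Theorem 1.3(b). That assertion follows from the next two lemmas, applied to the element $[c,{}_{n-2}\,b,a]$.

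**Lemma 3.5.** *Every commutator of weight $n$ in $a,b,c$ which involves $c$ lies in $\bigcap_k\gamma_kG$.*

*Proof.* Let $C$ be the normal closure of $c$ in $F$, and put $C_k=C\cap\gamma_kF$. Let $J$ be the kernel of $F\to G$. The group $C_k/C_{k+1}$ embeds in the component $I_k$ of the ideal $I\subset L(F)$ generated by $c$.

The component $I_n$ is spanned by the basic commutators of weight $n$ involving $c$, and these lie in $J\cap C_n$. Moreover $I_{k+1}=[I_k,L_1(F)]$. By induction, $I_k$ is spanned by classes of elements of $J\cap C_k$ for every $k\ge n$. Thus $C_k\subset JC_{k+1}$ for $k\ge n$, and so $C_n\subset J\gamma_kF$ for all $k$. ∎

**Lemma 3.6.** $[c,{}_{n-2}\,b,a]\ne1$ *in $G$.*

*Proof.* Since $n\ge4$, there is a complex number $\zeta\ne1$ with $\zeta^{n-2}=1$. Put
$$\Lambda=\mathbb C[[B]]/(B^{n-1}),\qquad V=\Lambda\oplus\mathbb Cz .$$
Linear maps will act on $V$ on the right. Let $b$ act as multiplication by $1+B$ on $\Lambda$ and by $1-\zeta$ on $\mathbb Cz$. For a linear functional $\alpha$ on $\Lambda$, let $T_\alpha$ fix $z$ and send $f\in\Lambda$ to $f+\alpha(f)z$. Then $[T_\alpha,b]=T_{\alpha'}$, where
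$$\alpha'(f)=\alpha(\mu f),\qquad \mu=\frac{1-\zeta}{1+B}-1=-\frac{\zeta+B}{1+B}.$$

Put $\theta=B/\mu$, and take the functional
$$\alpha(f)=\operatorname*{Res}_{B=0}\ \frac{f}{B^{n-2}}\,\frac{d\theta}{\theta},\qquad\text{where}\quad \frac{d\theta}{\theta}=\Big(\frac1B+\frac1{1+B}-\frac1{\zeta+B}\Big)dB .$$
It vanishes on multiples of $B^{n-1}$, so it is well defined on $\Lambda$. It satisfies
$$\alpha(B^{n-2})=1,\qquad \alpha(1)=(-1)^{n-3}(1-\zeta^{2-n})=0,$$
$$\alpha(B^i\mu^{n-2-i})=\operatorname*{Res}_{B=0}\ \theta^{\,i-n+1}d\theta=0\qquad(0\le i\le n-3).$$
The last residue is zero because the form is exact.

Map $F$ to $V\rtimes GL(V)$ by sending $a$ to $T_\alpha$, $b$ to the map above, and $c$ to the vector $1\in\Lambda$. Both $V$ and the group generated by $\mathbb Cz$ and all the maps $T_\beta$ are abelian, and both are normalized by the image of $F$. So every commutator with two entries $c$, or with two entries $a$, is sent to the identity.

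It remains to consider the relators with at most one $a$ and at most one $c$. The only basic commutator of weight $n$ with one $a$ and no $c$ is the omitted one. The only one with one $c$ and no $a$ is $[c,{}_{n-1}\,b]$, which is sent to the vector $B^{n-1}=0$.

By Witt's formula [Hall], [MKS], there are exactly $n-1$ basic commutators of weight $n$ with one $a$ and one $c$. One of them is $[c,a,{}_{n-2}\,b]$, which is sent to zero because $\alpha(1)=0$. The others are the commutators of $[c,{}_i\,b]$ with $[b,a,{}_{n-3-i}\,b]$, taken in the appropriate order, for $0\le i\le n-3$. These are sent to $\pm\alpha(B^i\mu^{n-2-i})z=0$.

Thus the homomorphism factors through $G$. It sends $[c,{}_{n-2}\,b,a]$ to $\alpha(B^{n-2})z=z\ne0$. ∎

*Remark.* Lemma 3.6 also disproves the relative version of Sims' assertion for every $n\ge4$: the subgroup $C\cap\gamma_nF$ is not the normal closure of the basic commutators of weight $n$ that it contains.

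Theorems 1.1 and 1.3(a) suggest the following.

**Problem 3.7.** *Is there an algorithm which decides whether a given finite set of basic commutators defines a nilpotent group?*
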